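\documentclass[11pt,a4paper]{article}

\usepackage{amsmath,amsthm,amssymb}
\usepackage[margin=3cm]{geometry}
\usepackage{hyperref}

\DeclareMathOperator{\Id}{Id}
\DeclareMathOperator{\Spin}{Spin}
\DeclareMathOperator{\Pin}{Pin}
\DeclareMathOperator{\Sp}{Sp}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator{\sign}{sign}
\DeclareMathOperator{\ind}{ind}
\newcommand{\R}{\mathbb R}
\newcommand{\Q}{\mathbb Q}
\newcommand{\Z}{\mathbb Z}
\newcommand{\Spinc}{\Spin^c}
\newcommand{\diff}{\mathrm{d}}
\newcommand{\su}{\mathfrak{su}}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\begin{document}

\title{Failure of compactness for the Seiberg--Witten equations\\ in all dimensions above four}
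\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Fine and Ghosh extended the Seiberg--Witten equations to $\Spinc$-manifolds of any dimension $n$ by adding an unknown odd degree form $\beta$. They proved that, in dimension~8, solutions which are bounded in $L^p$ for some $p>8$ are compact modulo gauge. This left open whether any hypothesis is needed beyond a bound on the harmonic part of $\beta$. We show that one is needed in every dimension $n\geq 5$. When $n=4m\geq 8$ there is a closed manifold with no odd cohomology whose moduli space is non-compact for every metric and every perturbation. In the other dimensions compactness fails on a rational homology sphere. On $S^7$ and $S^1\times S^7$ we write down solutions which blow up at every point, so there is no a~priori bound in any norm and no compactness up to bubbling. In the positive direction, we replace the $L^p$ hypothesis in all dimensions by a scale-invariant condition which is necessary and sufficient, and we prove convergence away from finitely many points at the endpoint $p=n$.
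\end{abstract}

\tableofcontents

\section{Introduction}

Let $(M,g)$ be a closed, connected, oriented Riemannian $n$-manifold with a $\Spinc$-structure. Fine and Ghosh \cite{FG} have defined an elliptic system on $M$ which, for $n=3,4$, consists of the usual Seiberg--Witten equations. Our purpose is to decide whether its solutions are compact modulo gauge, as they are in those two dimensions. The answer is negative for every $n\geq5$.

We use the notation of \cite{FG}. Thus $S$ is the spin bundle and $c$ is Clifford multiplication. For even $n$ the half-spin bundles are $S_\pm$; for odd $n$ we put $S_+=S_-=S$. A unitary connection $A$ in the line bundle of the $\Spinc$-structure gives a connection $\nabla_A$ in $S$ and a Dirac operator $D_A\colon\Gamma(S_+)\to\Gamma(S_-)$. For $\phi\in S_+$, we write $q(\phi)$ for the even degree form which acts on $S_+$ as the trace-free part of $\langle\,\cdot\,,\phi\rangle\phi$. The harmonic part of a form $\beta$ is $\beta_h$, the Laplacian $\Delta$ is non-negative, and $\Delta^{-1}$ is its Green's operator.

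The case $n=8$ is typical. The unknowns are $A$, $\phi\in\Gamma(S_+)$ and a real 3-form $\beta$, and the equations are
\begin{equation}\label{eight}
\big(D_A+(1+i)c(\beta)\big)\phi=0,\qquad F_A+2i\,\diff^*\beta+2\,\diff^+\beta=q(\phi).
\end{equation}
In dimension~4 there is no $\beta$, and the Weitzenb\"ock formula bounds $\phi$ in terms of the scalar curvature \cite{Witten}. For~\eqref{eight} it only bounds $\phi$ in terms of $\beta$. The compactness theorem of Fine and Ghosh \cite[Theorem~5.8]{FG} is therefore conditional. It says that a sequence of solutions has a subsequence converging modulo gauge if, for some $p>8$, either $\beta$ is bounded in $L^p$, or $\phi$ is bounded in $L^p$ and $\beta_h$ is bounded. They also give an $\epsilon$-regularity statement involving the $L^8$-norms of both $\phi$ and $\beta$.

One source of non-compactness is known. A harmonic form which annihilates $\phi$ can be added to $\beta$ at will, and \cite[Remark~5.1]{FG} proposes to exclude this by prescribing $\beta_h$. Ghosh \cite{Ghosh1} has since constructed many solutions from vortices on K\"ahler manifolds. Their non-compactness comes from odd degree harmonic forms, and he raises the hope that the solution space is compact apart from this. We show that it is not, even on manifolds which have no such forms. (Tanaka \cite{Tanaka} and Ghosh \cite{Ghosh2} study related equations which depend on an almost complex structure. We make no claims about those.)

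Our main idea is to read the Seiberg--Witten proof of Donaldson's diagonalisation theorem \cite{Donaldson} backwards. In the form given by Bauer and Furuta \cite{BF}, that proof combines compactness with a Borsuk--Ulam theorem to show that the Dirac operator of a negative definite 4-manifold cannot have positive index. In dimensions $8,12,\ldots$ there \emph{are} highly connected negative definite manifolds with positive Dirac index, so on these manifolds compactness must fail. In the other dimensions we use an equivariant index instead, and produce suitable manifolds by surgery.

The rest of this introduction recalls the equations (\S\ref{equations}) and states the results (\S\ref{results}). Explicit solutions in dimensions 7 and 8 are given in \S\ref{examples}. In \S\ref{large} we prove a topological criterion for the existence of arbitrarily large solutions, and in \S\ref{manifolds} we construct manifolds which satisfy it. The positive results are proved in \S\ref{estimates}.

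\subsection{The equations}\label{equations}

From now on $n\geq 5$. Let $s_k=1$ for $k\equiv0,3$ and $s_k=i$ for $k\equiv1,2$ modulo~4. Clifford multiplication identifies $i\su(S_+)$ with the bundle
\[
W=i\Lambda^2\oplus\Lambda^4\oplus\cdots,
\]
whose last summand is $s_{n-1}\Lambda^{n-1}$ if $n$ is odd, $s_{2m}\Lambda^{2m}_+$ if $n=4m$, and $s_{2m-2}\Lambda^{2m-2}$ if $n=4m-2$. It is in $W$ that $q(\phi)$ takes its values. Put $\ell=n$ in the first case and $\ell=2m-1$ in the other two. The form $\beta=\beta_3+\beta_5+\cdots+\beta_\ell$ has real components $\beta_k\in\Omega^k$. Once the Hodge stars are eliminated from the Dirac operators by \cite[Lemma~4.5]{FG}, the equations become
\begin{align}
D_A\phi+V_\beta\phi&=0, & V_\beta&=\sum_k s_k(u_k+iv_k)\,c(\beta_k),\label{Dirac}\\
F_A+P\beta&=q(\phi), & P\beta&=2\sum_k s_k\big(u_k\,\diff\beta_k+iv_k\,\diff^*\beta_k\big).\label{curvature}
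\end{align}
Here $u_k=1$, except that $u_\ell=0$ when $4\nmid n$. The $v_k$ are signs whose values will not matter. When $n=4m$, the term $\diff\beta_\ell$ is replaced by its self-dual part. By the \emph{equations perturbed by} $\eta\in\Gamma(W)$ we mean those with $q(\phi)-\eta$ on the right of~\eqref{curvature}.

When $n=4m-2$ the system has a second half. There is another triple $(B,\gamma,\psi)$, which solves \eqref{Dirac} and \eqref{curvature} for the opposite orientation, and the two halves are coupled by $\gamma_\ell=*\beta_\ell$. (We follow \cite[\S4.3]{FG} and \cite{Ghosh1}, where the second half is written in terms of Hodge duals.)

\subsection{The results}\label{results}

Our main result is that prescribing $\beta_h$ does not give compactness in any dimension above four.

\begin{theorem}\label{main}
For each $n\geq5$ there is a closed Riemannian $\Spinc$-manifold $(M^n,g)$, with $b_k(M)=0$ for all odd $k<n$, which has the following property. For every $p\in(n,\infty)$ and every $R>0$, the Seiberg--Witten equations have a smooth solution with
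\[
\beta_h=0\qquad\text{and}\qquad\|\phi\|_{L^p}=R.
\]
In particular, the solutions with $\beta_h=0$ are not compact modulo gauge. More precisely:
\begin{enumerate}
\item If $n=4m$, one can take $M$ to be $(2m-1)$-connected, and the conclusion holds for \emph{every} metric and \emph{every} perturbation.
\item If $4\nmid n$, one can take $M$ to be a rational homology sphere with an involution, and the conclusion holds for every invariant metric.
\end{enumerate}
\end{theorem}

One might still hope for compactness away from a small bubbling set, or for an a~priori bound in some weak norm. Our second result rules out both.

\begin{theorem}\label{explicit}
Each of $S^7$ and $S^1\times S^7$ has a homogeneous metric, a flat connection $A_0$, a spinor $\phi_0$ of unit length and a 3-form $\beta_0$ of constant non-zero length, such that $(A_0,\,t^2\beta_0,\,t\phi_0)$ solves the Seiberg--Witten equations for all $t\in\R$.
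\end{theorem}

So a compactness theorem must have a hypothesis. The next result gives one which is necessary as well as sufficient. In this theorem, in the one after it and in \S\ref{estimates}, the symbols $A,\beta,\phi$ stand for the pairs $(A,B)$, $(\beta,\gamma)$, $(\phi,\psi)$ when $n=4m-2$.

\begin{theorem}\label{criterion}
There is $\epsilon>0$, depending only on $(M,g)$, such that the following conditions on a set $\mathcal S$ of solutions are equivalent.
\begin{enumerate}
\item Every sequence in $\mathcal S$ has a subsequence which converges modulo gauge in $C^\infty$.
\item There is $r_0>0$ such that $\int_{B_r(x)}|\beta|\leq\epsilon r^{n-1}$ for all solutions in $\mathcal S$, all $x\in M$ and all $r\leq r_0$.
\item The harmonic parts $\beta_h$ are bounded on $\mathcal S$, and there is $r_0>0$ such that $\int_{B_r(x)}|\phi|^2\leq\epsilon r^{n-2}$ for all solutions in $\mathcal S$, all $x\in M$ and all $r\leq r_0$.
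\end{enumerate}
\end{theorem}

By H\"older's inequality, these integral conditions hold as soon as $|\beta|^n$, respectively $|\phi|^n$, is uniformly integrable. In particular Theorem~\ref{criterion} contains \cite[Theorem~5.8]{FG}. If we have only a bound in $L^n$, the conclusion is as follows.

\begin{theorem}\label{endpoint}
Let $(A_j,\beta_j,\phi_j)$ be solutions for which either $\|\beta_j\|_{L^n}$ or $\|\phi_j\|_{L^n}+\|(\beta_j)_h\|$ is bounded. Then there is a finite set $Z\subset M$ such that a subsequence converges modulo gauge in $C^\infty_{\mathrm{loc}}(M\setminus Z)$ to a solution which is smooth on all of $M$. At each point of $Z$, suitable rescalings converge to a smooth solution on Euclidean $\R^n$ with $\beta,\phi\in L^n$ and $\phi\not\equiv0$.
\end{theorem}

We do not know whether such solutions on $\R^n$ exist. Thus we do not decide whether a bound in $L^p$ with $p\leq n$ is by itself enough for compactness.

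\section{7- and 8-dimensional examples}\label{examples}

In this section we prove Theorem~\ref{explicit}. The curvature equation is compatible with the scaling $(t^2\beta,t\phi)$ but the Dirac equation is not, so we arrange for $D_A\phi$ and $V_\beta\phi$ to vanish separately. The spinor comes from an $\Sp(2)$-invariant $G_2$-structure on $S^7$; see \cite{AF,LMSS} for these structures. Squashing a sphere to produce harmonic spinors is an idea of Hitchin \cite{Hitchin}. We need a second squashing parameter to deal with $V_\beta\phi$.

Let $\xi_1,\xi_2,\xi_3$ be the standard contact forms on $S^7\subset\mathbb H^2$, obtained by contracting the position vector with the three K\"ahler forms. They satisfy
\[
\diff\xi_1=2\omega_1+2\xi_2\wedge\xi_3\qquad\text{(and cyclically)},
\]
where $\omega_1=e^{45}+e^{67}$, $\omega_2=e^{46}+e^{75}$ and $\omega_3=e^{47}+e^{56}$ in a suitable orthonormal coframe of the horizontal distribution of $S^7\to S^4$. Put
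\[
\alpha_0=\xi_1\wedge\xi_2\wedge\xi_3,\qquad \alpha_1=\xi_1\wedge\omega_1,\qquad
\nu_0=\tfrac12\omega_1^2,\qquad \nu_1=\xi_2\wedge\xi_3\wedge\omega_1,
\]
and define $\alpha_2,\alpha_3,\nu_2,\nu_3$ cyclically. Since $\diff\omega_1=2\xi_2\wedge\omega_3-2\xi_3\wedge\omega_2$, we have
\begin{equation}\label{structure}
\diff\alpha_0=2(\nu_1+\nu_2+\nu_3),\qquad \diff\alpha_i=4\nu_0+4\nu_i-\diff\alpha_0\quad(i=1,2,3).
\end{equation}
These equations can be solved for $\nu_0,\ldots,\nu_3$, so all four of these forms are exact. All the products $\alpha_i\wedge\alpha_j$ vanish, as do the $\alpha_i\wedge\nu_j$ with $i\neq j$, whilst $\alpha_i\wedge\nu_i=2\alpha_0\wedge\nu_0$ for $i=1,2,3$.

Given $x,y>0$, give $S^7$ the metric for which $e^1=yx^{-1/2}\xi_1$, $e^2=x^{1/2}\xi_2$, $e^3=x^{1/2}\xi_3$ and $e^4,\ldots,e^7$ are orthonormal. This is the metric of the $G_2$-structure $\Phi=e^{123}-\sum e^i\wedge\omega_i$. (Changing the signs of $e^1$ and $e^2$ gives the normal form of \cite{Bryant}.) Explicitly,
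\[
x^{1/2}\Phi=xy\,\alpha_0-y\,\alpha_1-x(\alpha_2+\alpha_3),\qquad *\Phi=\nu_0-x\,\nu_1-y(\nu_2+\nu_3).
\]
Define a 3-form $\theta$ by
\[
12\,\theta=(1-2x-4y)\,\alpha_0+(1-2x+2y)\,\alpha_1+(1+x-y)(\alpha_2+\alpha_3).
\]

\begin{lemma}\label{G2}
For all $x,y>0$ we have $\diff\theta=*\Phi$, $\diff^*\theta=0$ and $\theta\wedge\Phi=0$. For a suitable choice of $x,y>0$ we also have $\Phi\wedge\diff\Phi=0$ and $\theta\wedge*\Phi=0$.
\end{lemma}

\begin{proof}
The first identity follows from~\eqref{structure}. The second holds because $*\theta$ is a constant combination of the closed forms $\nu_i$, and the third because $\alpha_i\wedge\alpha_j=0$. Next, \eqref{structure} gives
\[
x^{1/2}\diff\Phi=-(8x+4y)\,\nu_0+(2xy+4x-2y)\,\nu_1+(2xy+2y)(\nu_2+\nu_3).
\]
Hence
\begin{align*}
x\,\Phi\wedge\diff\Phi&=4y\,\big(y(1-2x)-4x(1+x)\big)\,\alpha_0\wedge\nu_0,\\
12\,\theta\wedge*\Phi&=\big(1-4x-8y+4(x-y)^2\big)\,\alpha_0\wedge\nu_0.
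\end{align*}
The first expression vanishes along the curve $y=4x(1+x)/(1-2x)$, for $0<x<\frac12$. On this curve the coefficient in the second tends to $1$ as $x\to0$, and is negative at $(x,y)=(\frac18,\frac34)$. So it vanishes somewhere in between.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{explicit}]
Choose $x,y$ as in Lemma~\ref{G2}, and use the spin structure of $S^7$ with the trivial connection $A_0$. As a representation of $G_2$ the spin module is $\mathbf 1\oplus\mathbf 7$. Let $\phi_0$ be the unit spinor defined by a fixed vector in $\mathbf 1$.

Since $\diff{*\Phi}=0$ and $\Phi\wedge\diff\Phi=0$, the intrinsic torsion of $\Phi$ lies in the irreducible representation $\mathbf{27}$. Since $\theta\wedge\Phi=0=\theta\wedge*\Phi$, so does $\theta$. (For both facts see \cite{Bryant}.) Now $D_{A_0}\phi_0$ is an equivariant linear function of the intrinsic torsion, and $c(\theta)\phi_0$ is an equivariant linear function of $\theta$. By Schur's lemma,
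\begin{equation}\label{separately}
D_{A_0}\phi_0=0,\qquad c(\theta)\phi_0=0.
\end{equation}
The form $q(\phi_0)$ is non-zero and $G_2$-invariant, so it equals $\kappa\,{*\Phi}$ for a real constant $\kappa\neq0$. Put $\beta_0=\frac{\kappa}{2}\theta$, with no components of degree 5 or 7. By Lemma~\ref{G2}, $P(t^2\beta_0)=t^2\kappa\,{*\Phi}=q(t\phi_0)$. The Dirac equation holds by~\eqref{separately}.

Give $S^1\times S^7$ the product metric. Then $S_\pm$ are pulled back from $S^7$, and the pull-backs of $\phi_0$ and $\theta$ still satisfy \eqref{separately} and $\diff^*\theta=0$. The $G_2$-invariant elements of $i\Lambda^2\oplus\Lambda^4_+$ are the multiples of the self-dual part of $\diff\theta$. So $q(\phi_0)=\kappa'\diff^+\theta$ for a constant $\kappa'\neq0$, and we take $\beta_0=\frac{\kappa'}{2}\theta$.
\end{proof}

\section{Large solutions from the index}\label{large}

We first solve the curvature equation by Hodge theory. Put $\kappa_k=u_k$, except that $\kappa_\ell=2$ when $n=4m$. For a section $w=w_2+w_4+\cdots$ of $W$, define real forms
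\begin{equation}\label{Hodge}
a(w)=-i\,\diff^*\Delta^{-1}w_2,\qquad
\beta_k(w)=\frac1{2s_k}\Big(\kappa_k\,\diff^*\Delta^{-1}w_{k+1}-iv_k\,\diff\Delta^{-1}w_{k-1}\Big).
\end{equation}
These operators are bounded $L^r\to L^r_1$ for $1<r<\infty$, and they commute with isometries.

\begin{lemma}\label{solve-curvature}
We have $i\,\diff a(w)+P\beta(w)=w-w_h$ and $\beta(w)_h=0$. If $n=4m-2$ then $\diff\beta_\ell(w)=0$.
\end{lemma}

\begin{proof}
The part of $i\,\diff a(w)+P\beta(w)$ of degree $j$ is $(\diff\diff^*+\diff^*\diff)\Delta^{-1}w_j$, unless $n=4m$ and $j=2m$. In that case it is $2\diff^+\diff^*\Delta^{-1}w_j$, and $2\diff^+\diff^*=\Delta$ on self-dual forms. The other claims can be read off from~\eqref{Hodge}.
\end{proof}

We say that a finite group $G$ acts by \emph{symmetries} of $(M,g,A_0)$ if it acts on $M$ by isometries and on each of $S_+$ and $S_-$ by unitary lifts, preserving $\nabla_{A_0}$ and the Clifford multiplications $T^*M\otimes S_\pm\to S_\mp$. For odd $n$ we allow the actions on the two copies $S_\pm$ of $S$ to be different, so $G$ may reverse orientation. Even forms then act equivariantly on $S_+$, and odd forms act equivariantly from $S_+$ to $S_-$. Hence $q(\phi)$, $V_\beta\phi$ and $D_{A_0}\phi$ are all equivariant.

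\begin{proposition}\label{Borsuk}
Let $A_0$ be flat and let $G$ be a finite group of symmetries of $(M,g,A_0)$, possibly trivial. Suppose that
\begin{enumerate}
\item $W$ has no non-zero harmonic section;
\item $D_{A_0}\colon\Gamma(S_+)^G\to\Gamma(S_-)^G$ has positive index.
\end{enumerate}
Then for all $\eta\in\Gamma(W)^G$, $p\in(n,\infty)$ and $R>0$, the equations perturbed by $\eta$ have a smooth solution with $\beta_h=0$ and $\|\phi\|_{L^p}=R$.
\end{proposition}

\begin{proof}
Let $X=L^p(S_+)^G$. Given $\phi\in X$, put
\[
w=q(\phi)-\eta,\qquad A=A_0+ia(w),\qquad\beta=\beta(w).
\]
By the first hypothesis and Lemma~\ref{solve-curvature}, the curvature equation holds and $\beta_h=0$. If $n=4m-2$ then $\diff\beta_\ell=0$, so $(B,\gamma,\psi)=(A_0,*\beta_\ell,0)$ solves the second half of the system. It remains to solve the Dirac equation. Writing $D=D_{A_0}$, this is
\[
D\phi+K(\phi)=0,\qquad K(\phi)=\left(\tfrac i2c(a(w))+V_{\beta(w)}\right)\phi.
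\]
Since $p>n$, there is a compact embedding $L^{p/2}_1\hookrightarrow L^p$. It follows that $K\colon X\to L^{p/2}(S_-)^G$ is continuous and bounded on bounded sets. It is also odd, because $w$ is an even function of $\phi$.

Let $N_+$ and $N_-$ be the kernel and cokernel of $D$ on invariant sections, and let $\Pi_\pm$ be the $L^2$-projections onto them. Let $T\colon L^{p/2}(S_-)^G\to L^{p/2}_1(S_+)^G$ be the operator with $DT=1-\Pi_-$ and $\Pi_+T=0$. By the second hypothesis there is a linear map $J\colon N_-\to N_+$ which is injective but not surjective. Define $f\colon X\to X$ by
\[
f(\phi)=\phi-\Pi_+\phi+TK(\phi)+J\Pi_-K(\phi).
\]
This is an odd, compact perturbation of the identity. Its image lies in the proper closed subspace $\ker\Pi_+\oplus J(N_-)$.

Suppose that $f$ has no zero on the sphere of radius $R$. By Borsuk's theorem \cite[\S8]{Deimling}, the Leray--Schauder degree of $f$ on the ball of radius $R$ is then odd. So the image of $f$ contains a neighbourhood of $0$, which is impossible. Hence $f(\phi)=0$ for some $\phi$ with $\|\phi\|_{L^p}=R$. Applying $\Pi_+$ gives $\Pi_-K(\phi)=0$, and applying $D$ then gives $D\phi+K(\phi)=0$.

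Finally, $\phi=\Pi_+\phi-TK(\phi)$. So if $\phi\in L^r$ with $r\geq p$, then $\phi\in L^{r/2}_1$. Either this makes $\phi$ bounded, or it allows us to lower $1/r$ by a definite amount, since $\frac1n-\frac1r\geq\frac1n-\frac1p>0$. Thus $\phi$ is bounded, and the same equation then gives one further derivative at a time. So $\phi$ is smooth, and hence so are $A$ and $\beta$.
\end{proof}

\begin{remark}
This use of Borsuk's theorem for operators of positive index is well known in non-linear analysis; see for example \cite{Gelman}. Notice that the proof makes no use of the coefficients in $V_\beta$. Theorem~\ref{main} therefore cannot be avoided by choosing them differently.
\end{remark}

\section{Manifolds with non-compact moduli spaces}\label{manifolds}

To prove Theorem~\ref{main} we must find manifolds to which Proposition~\ref{Borsuk} applies.

\subsection{Dimension $4m$}

Let $m\geq2$. Plumbing eight copies of the tangent disc bundle of $S^{2m}$ along the $E_8$ graph gives a parallelisable $(2m-1)$-connected manifold with intersection form $E_8$, whose boundary is a homotopy sphere \cite[Chapter~V]{Browder}. The group of homotopy $(4m-1)$-spheres is finite \cite{KM}. So for some $t>0$, the boundary connected sum of $t$ copies is bounded by the standard sphere. Let $M$ be the result of gluing in a disc, oriented so that its intersection form is \emph{negative} definite. This is Milnor's almost parallelisable manifold.

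\begin{proof}[Proof of Theorem~\ref{main}, part 1]
The manifold $M$ is $(2m-1)$-connected, so it is spin and has no odd cohomology. Let $A_0$ be the trivial connection. Since $b_2=\cdots=b_{2m-2}=b_{2m}^+=0$, the bundle $W$ has no non-zero harmonic sections for any metric.

The complement of a point in $M$ is parallelisable, so $p_j(M)=0$ for $0<j<m$. The coefficients of $p_m$ in the polynomials $L_m$ and $\hat A_m$ are
\[
\frac{2^{2m}(2^{2m-1}-1)|B_{2m}|}{(2m)!}\qquad\text{and}\qquad-\frac{|B_{2m}|}{2\,(2m)!},
\]
where $B_{2m}$ is the Bernoulli number \cite[\S1]{Hirzebruch}. The signature theorem and the index theorem \cite{AS} give
\[
\ind D_{A_0}=\hat A(M)=\frac{-\sign(M)}{2^{2m+1}(2^{2m-1}-1)}=\frac{8t}{2^{2m+1}(2^{2m-1}-1)}>0.
\]
Now apply Proposition~\ref{Borsuk} with $G$ trivial.
\end{proof}

For example, when $n=8$ we can take $t=28$. Then $M$ has signature $-224$ and $\hat A(M)=1$.

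\subsection{The remaining dimensions}

Now let $n\geq5$ with $4\nmid n$, and put $k=\lfloor n/2\rfloor$. Note that $k$ is odd if $n$ is even. Let $G\cong\Z_2\times\Z_2$ be the subgroup of $\mathrm O(n)$ generated by
\[
\sigma=-\Id,\qquad\tau=\diag(1,1,-1,\ldots,-1),
\]
and write $U$ for $\R^n$ with this action. A \emph{framed $G$-manifold} will mean a closed $n$-manifold $Y$ with a smooth $G$-action and an equivariant isomorphism $TY\oplus\R^2\cong Y\times(U\oplus\R^2)$, where $G$ acts trivially on $\R^2$. The framing orients $Y$, and $\sigma\tau$ preserves this orientation.

Let $\sigma$ act in the obvious way on $T^n=U/\Z^n$ and on the unit sphere $S^n\subset U\oplus\R$. Let $\Sigma\subset\R^3$ be a closed surface with $\chi(\Sigma)=-2^{n-1}$. Let $\tau$ act on $\Sigma\times S^{n-2}\subset\R^3\times\R^{n-1}$ by changing the signs of the last $n-2$ coordinates. The standard framings make
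\[
Y_0=\Big(G\times_{\langle\sigma\rangle}(T^n\sqcup S^n)\Big)\ \sqcup\ \Big(G\times_{\langle\tau\rangle}(\Sigma\times S^{n-2})\Big)
\]
a framed $G$-manifold. The element $\sigma\tau$ acts freely, $\sigma$ fixes $2(2^n+2)$ points, and $\tau$ fixes four copies of $\Sigma$. Thus
\begin{equation}\label{Euler}
\chi(Y_0^\sigma)+\chi(Y_0^\tau)=4.
\end{equation}
The tori will supply the index. The other components are there to achieve~\eqref{Euler}, which allows us to remove the homology.

\begin{lemma}\label{surgery}
There is a framed $G$-manifold $Y$ with the same fixed point sets as $Y_0$, and agreeing with $Y_0$ near them, such that $M=Y/\langle\sigma\tau\rangle$ is a rational homology sphere.
\end{lemma}

\begin{proof}
Since $k+2<n$, any map from a sphere of dimension $j\leq k$ can be pushed off the fixed point sets. If moreover $2j<n$, general position in the quotient makes it an embedding whose four translates are disjoint. Its normal bundle then has a trivialisation for which the framing extends over the trace of the surgery \cite[\S\S5--6]{KM}. We do this surgery together with its translates, and obtain a new framed $G$-manifold. When $j\leq k-1$ this kills the given homotopy class, replaces $\pi_j$ by a quotient and leaves the lower homotopy groups alone. So finitely many such steps, for $j=0,\ldots,k-1$, lead from $Y_0$ to a $(k-1)$-connected $Y$.

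Put $M=Y/\langle\sigma\tau\rangle$ and let $\iota$ be the involution of $M$ induced by $\sigma$. Then $H_k(M;\Q)=H^+\oplus H^-$, where $H^\pm\subset H_k(Y;\Q)$ is the subspace on which $\sigma$ and $\tau$ both act as $\pm1$. Write $h^\pm=\dim H^\pm$. The Lefschetz number of $\iota$ is the average of those of $\sigma$ and $\tau$, so it equals $2$ by~\eqref{Euler}. If $n$ is even then $\iota$ preserves orientation, and this number is $2-(h^+-h^-)$. If $n$ is odd then $\iota$ reverses orientation, and by Poincar\'e duality it is $2+2(-1)^k(h^+-h^-)$. In either case $h^+=h^-$.

If $n$ is odd, let $x_i^\pm$ be a basis of $H^\pm$. If $n$ is even, the intersection form is symplectic and $H^+\perp H^-$, and we let $x_i^\pm$ be a basis of a Lagrangian subspace of $H^\pm$. Since $h^+=h^-$, we can form the classes $x_i=x_i^++x_i^-$. After clearing denominators, they are represented by spheres in $Y$, by the Hurewicz theorem. We claim that we can do framed surgery on all of their $G$-orbits at once.

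For odd $n$ this follows from general position, as above. For even $n$, let $Y^*$ be the complement of an invariant tubular neighbourhood of the fixed point sets. It is simply connected, so $Y^*/G$ is an oriented manifold of dimension $2k\geq 6$ with fundamental group $G$. The framing provides framed immersions of our spheres in $Y^*$ \cite[Theorem~1.1]{Wall}, which we project to $Y^*/G$. By \cite[Theorem~5.2]{Wall} and the Whitney trick, they are regularly homotopic to disjoint embeddings provided that the intersections $\lambda(x_i,x_j)\in\Z[G]$ and the self-intersections $\mu(x_i)$ vanish. The coefficients of $\lambda(x_i,x_j)$ are the intersection numbers of $x_i$ with the translates $x_j^+\pm x_j^-$ of $x_j$, and these are zero. As $k$ is odd and every element of $G$ is its own inverse, $\mu$ takes values in $\Z_2[G]$. Hence $\mu(2x_i)=2\mu(x_i)+\lambda(x_i,x_i)=0$. Replacing $x_i$ by $2x_i$ proves the claim.

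The effect on $M$ is surgery on disjoint spheres in the linearly independent classes $x_i^+\pm x_i^-$. Let $I\subset H_k(M;\Q)$ be their span, and let $M^\circ$ be the complement of their tubular neighbourhoods. We use rational coefficients. The group $H_j(M,M^\circ)$ vanishes unless $j=n-k$ or $n$. The map $H_{n-k}(M)\to H_{n-k}(M,M^\circ)$ is intersection with the spheres, so it is onto by duality. Hence $H_j(M^\circ)=0$ for $0<j<k$. Moreover $H_k(M^\circ)=H_k(M)$ for odd $n$, and $H_k(M^\circ)=I^\perp$ for even $n$. In both cases this group is $I$, and it is killed when the surgery is completed. The new quotient therefore has no rational homology in degrees $1,\ldots,k$, and by duality it is a rational homology sphere.
\end{proof}

We now lift the action to spinors. Fix an invariant metric on $Y$, and make the framing isometric by polar decomposition. The orthonormal frame bundle then embeds equivariantly in $Y\times\mathrm O(n+2)$. Its preimage in $Y\times\Pin(n+2)$ is a principal $\Pin(n)$-bundle, and the part lying over oriented frames is a spin structure. The preimage $\widetilde G\subset\Pin(n)$ of $G$ acts on this bundle from the left. It is generated by $-1$, $\tilde\tau=e_3\cdots e_n$ and $\tilde\sigma=e_1e_2\tilde\tau$, so it is abelian.

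If $n$ is even then $\widetilde G\subset\Spin(n)$, and so it acts on $S_\pm$. If $n$ is odd, let $\mathbb S$ be the irreducible Clifford module. We regard $S_+$ and $S_-$ as associated to the representations $\mathbb S$ and $\mathbb S\otimes\det$ of $\Pin(n)$. An element $\rho\in\Pin(n)$ acts on $\R^n$ by $v\mapsto\det(\rho)\,\rho v\rho^{-1}$, so Clifford multiplication $S_\pm\to S_\mp$ is equivariant. In both cases $\widetilde G$ acts by symmetries, and the spin Dirac operator $D$ has an index in the representation ring $R(\widetilde G)$. This index does not depend on the invariant metric.

\begin{lemma}\label{index}
Some character of $\widetilde G$ occurs in $\ind D$ with positive multiplicity.
\end{lemma}

\begin{proof}
The fixed points of $\sigma$ are isolated. By the Atiyah--Bott formula \cite{AB}, the trace of $\tilde\sigma$ on $\ind D$ is $2^{-n}$ times the sum, over these points, of the difference between its traces on the fibres of $S_+$ and $S_-$. So it is the same for $Y$ as for $Y_0$.

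We compute on $Y_0$, using flat metrics on the tori and round metrics on the copies of $S^n$. The copies of $\Sigma\times S^{n-2}$ are interchanged by $\sigma$, and round spheres have no harmonic spinors, so only the two tori contribute. Their contributions are equal, since $\tilde\tau$ interchanges them and commutes with $\tilde\sigma$. On $T^n$ the harmonic spinors are the constant ones. The volume element $\tilde\sigma$ acts on those in $S_\pm$ by $\pm\zeta$, for a scalar $\zeta\neq0$. So the trace is non-zero.

Thus $\ind D\neq0$ in $R(\widetilde G)$. Its virtual dimension is zero, because $4\nmid n$. Since $\widetilde G$ is abelian, the lemma follows.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{main}, part 2]
Take $Y$ and $M$ from Lemma~\ref{surgery}. An $\iota$-invariant metric on $M$ lifts to a $G$-invariant metric on $Y$. Multiply the actions of $\widetilde G$ on $S_\pm$ by the inverse of the character in Lemma~\ref{index}. That character takes the value $-1$ on $-1\in\widetilde G$, so we obtain an action of $G$ by symmetries. The Dirac operator has positive index on the invariant sections.

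The element $\sigma\tau$ acts freely and preserves orientation; for odd $n$, its actions on the two copies of $S$ agree. So the spin bundle, its Clifford multiplication and its connection descend to $M$. This gives a $\Spinc$-structure on $M$ with a flat connection $A_0$, for which $\iota$ is a symmetry and $D_{A_0}$ has positive index on $\iota$-invariant sections. As $M$ is a rational homology sphere, $W$ has no non-zero harmonic sections. Proposition~\ref{Borsuk} completes the proof.
\end{proof}

\section{A~priori estimates}\label{estimates}

In this section we prove Theorems~\ref{criterion} and~\ref{endpoint}. We combine the Weitzenb\"ock formula of Fine and Ghosh with Schoen's point-picking argument \cite{Schoen} and Uhlenbeck's approach to concentration \cite{Uhlenbeck}. Constants $C$ never depend on the solution.

We need four facts about solutions. The first three are taken from \cite{FG}.

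Firstly, by \cite[Proposition~4.2 and Lemma~4.4]{FG} there is a unitary connection $\nabla'$ on $S_+$ for which
\[
(D_A+V_\beta)^*(D_A+V_\beta)={\nabla'}^*\nabla'+\tfrac s4+\tfrac12c(F_A+P\beta)+Q(\beta),
\]
where $s$ is the scalar curvature and $|Q(\beta)|\leq C|\beta|^2$. Since $\langle c(q(\phi))\phi,\phi\rangle\geq\frac12|\phi|^4$ for a single spinor, this gives
\begin{equation}\label{subsolution}
\Delta|\phi|^2\leq C\big(|s|+|\beta|^2\big)|\phi|^2-\tfrac14|\phi|^4.
\end{equation}
The constant $\frac14$ allows for adding the inequalities of the two spinors when $n=4m-2$.

Secondly, applying $\diff$ and $\diff^*$ to the components of~\eqref{curvature} expresses $\diff\diff^*\beta_k$ and $\diff^*\diff\beta_k$ in terms of first derivatives of $q(\phi)$. For $\diff^*\diff\beta_\ell$ we use $2\diff^*\diff^+=\diff^*\diff$ when $n=4m$, and the second half of the system when $n=4m-2$. Thus
\begin{equation}\label{Laplace-beta}
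\Delta\beta=\mathcal D\,q(\phi),
\end{equation}
where $\mathcal D$ is a first order operator made from $\diff$, $\diff^*$ and $*$ with constant coefficients.

Thirdly, write $A=A_0+ia$ for a fixed smooth $A_0$, and suppose that $\diff^*a=0$. Then $u=(a,\beta,\phi)$ satisfies
\begin{equation}\label{elliptic}
\mathcal Lu=u\cdot u+u_0,
\end{equation}
where $\mathcal L$ is a first order elliptic operator \cite[\S3]{FG}, the dot is a pointwise bilinear map, and $u_0$ is fixed and smooth. So a $C^0$ bound on $u$ gives interior bounds on all of its derivatives.

Lastly, the equations are scale invariant. Given $\lambda>0$, the fields $(A,\lambda^{k-1}\beta_k,\lambda^{-1}\phi)$ solve the equations for the metric $\lambda^2g$. We call this \emph{rescaling by $\lambda$}. It divides $|\beta|$ and $|\phi|$ by $\lambda$ and preserves their $L^n$-norms.

Fix $\lambda_0$ such that $5/\lambda_0$ is less than the injectivity radius of $M$.

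\begin{lemma}\label{local}
Suppose that $\lambda\geq\lambda_0$, and that a solution has $|\beta|\leq2\lambda$ on $B_{4/\lambda}(x)$. Rescale by $\lambda$. Then, in a suitable gauge on the unit ball about $x$, the solution and all of its derivatives are bounded by constants which depend only on $(M,g)$ and the order of the derivative.
\end{lemma}

\begin{proof}
In normal coordinates the rescaled metrics on $B_4$ form a precompact family in $C^\infty$. By~\eqref{subsolution}, the function $f=|\phi|^2$ satisfies $\Delta f\leq Cf-\frac14f^2$ on $B_4$. Let $\chi$ be a cut-off function supported in $B_4$ and equal to $1$ on $B_3$. At a positive maximum of $\chi^2f$ we have $\chi\,\diff f=-2f\,\diff\chi$, and so
\[
0\leq\Delta(\chi^2f)=\chi^2\Delta f+8f|\diff\chi|^2+f\Delta(\chi^2)\leq Cf-\tfrac14\chi^2f^2.
\]
Hence $f\leq C$ on $B_3$.

Fix $p>n$. Both $\beta$ and $q(\phi)$ are now bounded on $B_3$, so \eqref{Laplace-beta} bounds $\beta$ in $L^p_1(B_2)$. Then \eqref{curvature} bounds $F_A$ in $L^p(B_2)$. In Coulomb gauge on $B_2$ the connection form is therefore bounded in $L^p_1\subset C^0$. The result follows from the local version of~\eqref{elliptic}.
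\end{proof}

This gives an $\epsilon$-regularity result which involves only the $L^1$-norm of $\beta$.

\begin{proposition}\label{regularity}
There is $\epsilon_0>0$ with the following property. Let $R\leq1/\lambda_0$, and suppose that a solution satisfies $\int_{B_r(y)}|\beta|\leq\epsilon_0r^{n-1}$ whenever $\dist(x,y)+r\leq R$. Then $|\beta|\leq16/R$ on $B_{R/2}(x)$.
\end{proposition}

\begin{proof}
Let $y$ maximise $(R-\dist(x,y))\,|\beta(y)|$ on the closed ball of radius $R$. Put $\delta=R-\dist(x,y)$ and $\lambda=|\beta(y)|$. It suffices to show that $\lambda\delta<8$.

Suppose not. Then $\lambda\geq\lambda_0$, and by maximality $|\beta|\leq2\lambda$ on $B_{\delta/2}(y)\supset B_{4/\lambda}(y)$. After rescaling by $\lambda$ we have $|\beta(y)|=1$, and $|\nabla\beta|\leq C$ on the unit ball by Lemma~\ref{local}. So the integral of $|\beta|$ over the unit ball is at least a constant $\epsilon'>0$ which depends only on $(M,g)$. In the original metric this integral is $r^{1-n}\int_{B_r(y)}|\beta|$, with $r=1/\lambda$. Taking $\epsilon_0<\epsilon'$ gives a contradiction.
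\end{proof}

\begin{proof}[Proof of Theorem~\ref{criterion}]
If condition 1 holds then $|\beta|$ and $|\phi|$ are uniformly bounded on $\mathcal S$. Conditions 2 and 3 follow, for any $\epsilon$, by taking $r_0$ small.

Suppose that condition 2 holds with $\epsilon\leq\epsilon_0$. Proposition~\ref{regularity} bounds $\beta$ in $C^0$, and Lemma~\ref{local} then bounds $\phi$ and $F_A$ in $C^0$. Choose a global gauge in which $\diff^*a=0$ and $a_h$ lies in a fixed bounded set. Then $a$ is bounded in $L^p_1\subset C^0$ for $p>n$, and condition 1 follows from~\eqref{elliptic}.

Finally, suppose that condition 3 holds. By~\eqref{Laplace-beta}, $\beta-\beta_h=\Delta^{-1}\mathcal Dq(\phi)$. The integral kernel of $\Delta^{-1}\mathcal D$ is bounded by $C\dist(y,z)^{1-n}$, and
\[
\int_{B_r(x)}\dist(y,z)^{1-n}\,\diff y\leq Cr^n\big(r+\dist(x,z)\big)^{1-n}.
\]
It follows that, for $r\leq r_0$,
\begin{align*}
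r^{1-n}\int_{B_r(x)}|\beta|
&\leq Cr\|\beta_h\|+Cr\int_M\big(r+\dist(x,z)\big)^{1-n}|\phi(z)|^2\,\diff z\\
&\leq Cr\|\beta_h\|+C\epsilon\sum_{j\geq0}2^{-j}+Crr_0^{1-n}\|\phi\|_{L^2}^2.
\end{align*}
In the second line we have divided $M$ into dyadic annuli about $x$, and applied the hypothesis to the balls of radius $2^jr\leq r_0$. Covering $M$ by balls of radius $r_0$ shows that $\|\phi\|_{L^2}$ is bounded on $\mathcal S$. So if $\epsilon$ is small in terms of $(M,g)$, the right-hand side is at most $\epsilon_0$ for all small $r$, uniformly on $\mathcal S$. We are then in the previous case.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{endpoint}]
We first show that the two hypotheses are equivalent. Put $f=|\phi|^2$, multiply~\eqref{subsolution} by $(f+\delta)^{n/2-2}$ and integrate. The left-hand side is non-negative. Letting $\delta\to0$ and using H\"older's inequality, we get $\|\phi\|_{L^n}\leq C(1+\|\beta\|_{L^n})$. Conversely, \eqref{Laplace-beta} and the Sobolev embedding give
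\[
\|\beta-\beta_h\|_{L^n}\leq C\|\beta-\beta_h\|_{L^{n/2}_1}\leq C\|\phi\|_{L^n}^2.
\]
So under either hypothesis $\phi_j$ is bounded in $L^n$ and $\beta_j$ in $L^{n/2}_1$. By~\eqref{curvature}, $F_{A_j}$ is bounded in $L^{n/2}$. In the global gauge of the previous proof, $u_j=(a_j,\beta_j,\phi_j)$ is then bounded in $L^n$, and hence in $L^{n/2}_1$ by~\eqref{elliptic}. A subsequence converges weakly in $L^{n/2}_1$ and strongly in $L^2$ to a weak solution $u\in L^n$ of~\eqref{elliptic}.

To see that $u$ is smooth, let $T$ be a parametrix for $\mathcal L$. Write $u=u'+u''$, with $u'$ smooth and $\|u''\|_{L^n}$ small. Up to a smooth term, $u-T(u''\cdot u)$ equals $T(u'\cdot u)\in L^n_1\subset L^{2n}$. By the H\"older and Sobolev inequalities, the operator $v\mapsto T(u''\cdot v)$ has norm less than $1$ on both $L^n$ and $L^{2n}$. Summing the Neumann series shows that $u\in L^{2n}$. Smoothness now follows as in the proof of Proposition~\ref{Borsuk}.

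Pass to a subsequence for which the measures $|\beta_j|^n\,\mathrm{dvol}$ converge weakly. Let $Z$ be the finite set of atoms of the limit which have mass at least $\epsilon_1$. If $\epsilon_1>0$ is small enough, H\"older's inequality shows that Proposition~\ref{regularity} applies, for all large $j$, on a fixed ball about any given point outside $Z$. By Lemma~\ref{local}, $\beta_j$, $\phi_j$ and $F_{A_j}$ are locally uniformly bounded on $M\setminus Z$. So is $a_j$, by the interior estimate for $\diff+\diff^*$. Then \eqref{elliptic} shows that $u_j\to u$ in $C^\infty_{\mathrm{loc}}(M\setminus Z)$.

Finally let $z\in Z$, and take a small closed ball about $z$ which contains no other point of $Z$. Choose $y_j,\delta_j,\lambda_j$ for this ball as in the proof of Proposition~\ref{regularity}. Since $z$ is an atom, $\lambda_j\delta_j\to\infty$. Since $\beta_j$ is locally bounded away from $Z$, we also have $y_j\to z$. After rescaling by $\lambda_j$, we have $|\beta_j(y_j)|=1$, and $|\beta_j|\leq2$ on the ball of radius $\lambda_j\delta_j/2$ about $y_j$. Lemma~\ref{local} bounds all covariant derivatives of $F_{A_j}$, $\beta_j$ and $\phi_j$ on any fixed ball. So, in radial gauge, a subsequence converges in $C^\infty_{\mathrm{loc}}$ to a solution on $\R^n$ with $|\beta(0)|=1$. By scale invariance, $\beta,\phi\in L^n(\R^n)$. If $\phi$ vanished identically then $\beta$ would be harmonic, by~\eqref{Laplace-beta}. But a harmonic form in $L^n(\R^n)$ is zero, so $\phi\not\equiv0$.
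\end{proof}

\end{document}
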